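\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\newcommand{\Homeo}{\mathit{Homeo}}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\ks}{\mathrm{ks}}

\begin{document}

\title[Non-smoothable families of 4-manifolds]{Non-smoothable families of 4-manifolds of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed, simply-connected, smooth $4$-manifold $X$ with $b_2(X)>0$ is the fibre of a non-smoothable family over $S^2$. Thus $\pi_1(\Diff(X)) \to \pi_1(\Homeo(X))$ is not surjective. Outside ten homeomorphism types we also construct non-smoothable families whose vertical tangent microbundle is a vector bundle. These results remove the hypotheses on the signature and on indefiniteness from a theorem of Baraglia. For definite fibres over $S^2$ we prove a converse to Baraglia's families diagonalisation theorem, and so determine the total spaces of all smooth families.
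\end{abstract}

\maketitle

\section{Introduction}

Baraglia \cite{bar} used the Bauer-Furuta map to extend Donaldson's diagonalisation theorem to families. He deduced that a closed, simply-connected, smooth $4$-manifold $X$ is the fibre of a non-smoothable family, provided that $X$ is indefinite and $|\sigma(X)|>8$ \cite[Theorem 1.8]{bar}. The base is a torus of dimension $\min\{b_+(X),b_-(X)\}$, or two less when $X$ is spin. In this paper we remove both hypotheses, and we show that for definite fibres over $S^2$ the diagonalisation theorem has a converse. The gauge theory that we use is exactly that of \cite{bar}. What is new is a supply of topological families with prescribed characteristic numbers, which violate the Segre class part of Baraglia's constraint.\\

We work in the following setting. A \emph{continuous family} is a fibre bundle $E \to B$ over a compact smooth manifold, with fibre a closed oriented $4$-manifold $X$ and structure group the group $\Homeo(X)$ of orientation preserving homeomorphisms. It is \emph{smoothable} if the structure group reduces to $\Diff(X)$ for \emph{some} smooth structure on $X$. It is \emph{formally smoothable} if its vertical tangent microbundle is isomorphic to a vector bundle of rank $4$. Our first result is as follows.

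\begin{theorem}\label{thm:A}
Let $X$ be a closed, simply-connected, smooth $4$-manifold with $b_2(X)>0$. Then there is a non-smoothable continuous family over $S^2$ with fibre $X$. Moreover, the cokernel of
\begin{equation}\label{equ:pi1}
\pi_1(\Diff(X)) \to \pi_1(\Homeo(X))
\end{equation}
surjects onto $H_2(X;\Z_2)$.
\end{theorem}

The conclusion fails for $S^4$, and in general the dimension of the base cannot be lowered (Remark \ref{rem:sharp}). Theorem \ref{thm:anypi} gives a version for other fundamental groups.

We compare this with earlier work, for which see the survey \cite{kon}. Non-smoothable families were first detected with families gauge theory by Kato-Konno-Nakamura \cite{kkn}. Baraglia's theorem was extended to some non-simply-connected manifolds in \cite{kn} and to manifolds with boundary in \cite{kt}, under comparable hypotheses on the signature. Baraglia-Konno \cite{bk} showed that (\ref{equ:pi1}) is not surjective for $K3$. Lin-Xie \cite{lx} proved that $\Diff(X) \to \Homeo(X)$ is not a weak equivalence for any compact orientable $X$. Their argument does not decide whether injectivity or surjectivity fails, and the non-smoothable families they construct have fibres stabilised by copies of $S^2 \times S^2$. The closest result to Theorem \ref{thm:A} is due to Orson-Powell-Randal-Williams \cite{oprw}, who realise Kirby-Siebenmann classes by loops of \emph{block} homeomorphisms. Theorem \ref{thm:A} can also be obtained by combining their result with the Perron-Quinn theorem, although we have not seen this recorded.\\

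The families in Theorem \ref{thm:A} are not formally smoothable, whereas those of \cite{bar} are. For fibres of dimension other than $4$, formally smoothable implies smoothable \cite{bl,ks}. So the next theorem, which is our main result, describes a failure of smoothing theory special to dimension $4$.

\begin{theorem}\label{thm:B}
Let $X$ be a closed, simply-connected, smooth $4$-manifold with $b_2(X)>0$, not homeomorphic to $\CP^2 \# 2\CPb$ with either orientation. If $\sigma(X)=0$, assume that $b_2(X) \ge 10$. Then there is a continuous family $E \to B$ with fibre $X$ which is formally smoothable but not smoothable. The base is a closed manifold, and:
\begin{itemize}
\item if $X$ is definite, then $B=S^2$;
\item if $\sigma(X) \neq 0$, then $\dim B \le \min\{b_+(X),b_-(X)\}+2$;
\item if $\sigma(X)=0$, then $\dim B = b_+(X)+4$.
\end{itemize}
\end{theorem}

The total spaces of these families are smoothable manifolds. Up to orientation the theorem omits ten homeomorphism types, counting $S^4$, and all of them have $b_2 \le 8$. We do not know whether it holds for these.\\

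We now turn to definite fibres. Let $X_n = \#n\CPb$, and let $e_1,\dots,e_n$ be the standard basis of $H^2(X_n;\Z)$. For a family $E \to S^2$, let $t \in H^2(E;\Z)$ be the pullback of the generator of $H^2(S^2;\Z)$. Two families over $S^2$ with simply-connected fibres are \emph{equivalent} if there is an isomorphism between the groups $H^2(E;\Z)$ preserving $t$, the cubic form, $w_2$, and the pairings with $p_1$ and with the Kirby-Siebenmann class $\ks$. By Theorem \ref{thm:jupp}, equivalent families have homeomorphic total spaces, and these are diffeomorphic if both families are smooth. A \emph{blow-up family} is a smooth family obtained by blowing up $X_{n-1} \times S^2$ along a section (see Section \ref{sec:definite}).

\begin{theorem}\label{thm:C}
Let $E \to S^2$ be a continuous family with fibre $X_n$, where $n \ge 1$. The following are equivalent:
\begin{itemize}
\item[(i)] $E$ is equivalent to a smooth family.
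\item[(ii)] $\ks(E)=0$, and $c^3 = p_1(E)c$ for each $c \in H^2(E;\Z)$ whose restriction to the fibre has the form $\pm e_1 \pm \cdots \pm e_n$.
\item[(iii)] $E$ is equivalent to a fibre sum of $n$ blow-up families.
\end{itemize}
\end{theorem}

The implication (i) $\Rightarrow$ (ii) is Baraglia's constraint, whose consequences for definite families are developed in \cite{bar2}. Theorem \ref{thm:C} says that over $S^2$ this constraint is complete up to equivalence. In particular, the total space of any smooth family over $S^2$ with simply-connected negative definite fibre is diffeomorphic to that of a fibre sum of blow-up families. Continuous families are far more plentiful:

\begin{theorem}\label{thm:D}
Let $X$ be a closed, simply-connected, smooth, definite $4$-manifold with $b_2(X)=n \ge 1$, and put $N = n+\binom{n}{3}$. Then the cokernel of (\ref{equ:pi1}) surjects onto $\Z^N \oplus \Z_2^{n-1}$. Moreover $\pi_1(\Homeo(X))$ has a subgroup $\Z^N$ whose non-zero elements define formally smoothable, non-smoothable families.
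\end{theorem}

The paper is arranged as follows. Section \ref{sec:setup} collects the results that we quote. In Section \ref{sec:realisation} we construct families over $S^2$ and prove Theorem \ref{thm:A}. In Section \ref{sec:formal} we show how to make them formally smoothable. Theorems \ref{thm:C} and \ref{thm:D} are proved in Section \ref{sec:definite}, and Theorem \ref{thm:B} in Section \ref{sec:indefinite}.

\section{Setup}\label{sec:setup}

Let $E \to B$ be a continuous family with fibre $X$. Its vertical tangent microbundle $T$ is classified by a map $E \to BSTop(4)$. It has Stiefel-Whitney classes, rational Pontryagin classes and a Kirby-Siebenmann class $\ks(T) \in H^4(E;\Z_2)$. The family is formally smoothable when the classifying map lifts to $BSO(4)$, and in that case $\ks(T)=0$. A smoothable family can be given the structure of a smooth fibre bundle \cite[Section 10]{bar}. We write $\langle \alpha \rangle$ for the value of a class $\alpha$ on the fundamental class of the manifold under discussion.

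\begin{theorem}[{Baraglia \cite[Theorem 1.1]{bar}}]\label{thm:bar}
Let $E \to B$ be a smooth family with fibre $X$, and give $T$ a spin$^c$-structure with first Chern class $c$. Let $D \in K^0(B)$ be the index of the family of Dirac operators, of rank $d = ((c|_X)^2-\sigma(X))/8$, and put $s_j(D) = c_j(-D)$. Then
\[
e(H^+(X))\, s_j(D) = 0 \quad \text{for all } j \ge 0 \text{ with } j > -d.
\]
\end{theorem}

Here $H^+(X)$ is the bundle of self-dual harmonic forms. It is isomorphic to any maximal positive definite subbundle of the flat bundle $H^2(X;\R)$. Its twisted Euler class $e(H^+(X))$ reduces mod $2$ to the top Stiefel-Whitney class, and equals $1$ if $b_+(X)=0$. By the families index theorem, $ch(D)$ is the fibre integral of $e^{c/2}\hat{A}(T)$. For $B=S^2$ this gives
\begin{equation}\label{equ:index}
\langle c_1(D),[S^2] \rangle = \tfrac{1}{48}\langle c^3 - p_1(T) c \rangle.
\end{equation}

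Let $\mathcal{M}$ be the class of closed, oriented, simply-connected topological $6$-manifolds with torsion-free homology and $b_3=0$. Each $M \in \mathcal{M}$ determines a \emph{system} $(H,\mu,w,p,\tau)$, where $H = H^2(M;\Z)$, $w = w_2(M) \in H/2H$, and
\[
\mu(x,y,z) = \langle xyz \rangle, \quad p(x) = \langle p_1(M)x \rangle \in \Z, \quad \tau(x) = \langle \ks(M)x \rangle \in \Z_2.
\]

\begin{theorem}[Wall \cite{wall6}, Jupp \cite{jupp}; see also \cite{ov}]\label{thm:jupp}
Let $H$ be a finitely generated free abelian group, $\mu$ an integral symmetric trilinear form on $H$, $w \in H/2H$, $p \in Hom(H,\Z)$ and $\tau \in Hom(H,\Z_2)$. These form the system of some $M \in \mathcal{M}$ if and only if
\begin{equation}\label{equ:admissible}
\mu(\xi,\xi,\xi) \equiv p(\xi) + 24\tau(\xi) \pmod{48} \quad \text{for all } \xi \in H \text{ lifting } w.
\end{equation}
Manifolds in $\mathcal{M}$ with isomorphic systems are homeomorphic, and they are diffeomorphic if both are smooth.
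\end{theorem}

We need two further results on topological $4$-manifolds. For both, see also the corrections to Quinn's proofs in \cite{gghkp}.

\begin{theorem}[Perron \cite{per}, Quinn \cite{qui}]\label{thm:pq}
Let $Y$ be a compact, simply-connected topological $4$-manifold. A homeomorphism of $Y \times I$ which is the identity on $(Y \times 0) \cup (\partial Y \times I)$ is isotopic to the identity relative to this subset.
\end{theorem}

\begin{theorem}[{Freedman-Quinn \cite[Theorem 8.7A]{fq}}]\label{thm:fq}
The fibre $F = Top(4)/O(4)$ of $BSO(4) \to BSTop(4)$ is $2$-connected, with $\pi_3(F) = \Z_2$ and $\pi_4(F)=0$. The primary obstruction to lifting is $\ks$.
\end{theorem}

Each $\gamma \in \pi_1(\Homeo(X))$ defines by clutching a family $E_\gamma \to S^2$. Since $TS^2$ is stably trivial, $T$ and the tangent microbundle of $E_\gamma$ have the same classes $w_2, p_1, \ks$. Suppose that $X$ is simply-connected. Then the Serre spectral sequence degenerates, $E_\gamma \in \mathcal{M}$, and $H^2(E_\gamma;\Z)/\Z t = H^2(X;\Z)$. We have $t^2=0$ and
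\begin{equation}\label{equ:t}
\langle txy \rangle = x|_X \cdot y|_X, \quad \langle p_1 t \rangle = 3\sigma(X), \quad \langle \ks\, t \rangle = \ks(X).
\end{equation}

The \emph{fibre sum} $E_{\gamma+\gamma'}$ is the pullback of $E_\gamma \cup_X E_{\gamma'} \to S^2 \vee S^2$ by the pinch map. Degree $2$ classes on $E_\gamma$ and $E_{\gamma'}$ which agree on $X$ glue together uniquely, and so give a class on $E_{\gamma+\gamma'}$. By naturality, the class $w_2$ is obtained in this way, and the numbers $\langle xyz \rangle$, $\langle p_1x \rangle$, $\langle \ks\, x \rangle$ are additive.

For a manifold $Y$ with boundary, $\Homeo_\partial(Y)$ is the group of homeomorphisms fixing $\partial Y$ pointwise. Using a collar, we may assume that loops in this group fix a neighbourhood of $\partial Y$.

\section{Topological families over $S^2$}\label{sec:realisation}

Let $Y$ be a compact, oriented, simply-connected topological $4$-manifold with non-empty boundary. Then $H_2(Y;\Z)$ is free and $H^2(Y;\Z)$ is its dual. The proof of the next proposition builds a block bundle by surgery and then straightens it with a pseudo-isotopy theorem. In high dimensions this method goes back to Casson \cite{cas} and Burghelea-Lashof-Rothenberg \cite{blr}.

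\begin{proposition}\label{prop:real}
Suppose that $(H^2(Y;\Z),\mu,w_2(Y),p,\tau)$ satisfies (\ref{equ:admissible}). Then there is $\gamma \in \pi_1(\Homeo_\partial(Y))$ with the following property. Let $Y \subset X$ be any orientation preserving, locally flat embedding in a closed connected oriented $4$-manifold, and extend $\gamma$ by the identity. Then each $x \in H^2(X;\Z)$ extends to a class $\hat{x} \in H^2(E_\gamma;\Z)$ which vanishes on the constant sections through $X \setminus Y$, and
\[
\langle \hat{x}\hat{y}\hat{z} \rangle = \mu(x|_Y,y|_Y,z|_Y), \quad \langle p_1\hat{x} \rangle = p(x|_Y), \quad \langle \ks\,\hat{x} \rangle = \tau(x|_Y).
\]
The existence of $\hat{x}$ and the last formula also hold for $x \in H^2(X;\Z_2)$.
\end{proposition}

\begin{proof}
Let $M \in \mathcal{M}$ realise the given system. Let $\phi : H_2(M) \to H_2(Y)$ be dual to the identification $H^2(M) = H^2(Y)$, and let $m_1,\dots,m_r$ be a basis of $H_2(M)$. The $6$-manifold $W_0 = (Y \times D^2) \# M$ is simply-connected, and $w_2(W_0)$ vanishes on the classes $m_i - \phi(m_i)$. These classes are therefore represented by disjoint framed embedded $2$-spheres $S_i$. (Surgery below the middle dimension is available in the topological category by \cite{ks}.) Let $W$ be the result of surgery on the $S_i$ and let $V$ be the trace. Then $W$ is simply-connected and $\partial W = \partial(Y \times D^2)$.

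Regard $Y$ as $Y \times \{pt\} \subset \partial W$. We claim that $H_*(W,Y)=0$. The groups $H_k(W_0,Y)$ equal $H_k(M)$ for $k=2,4$ and vanish otherwise. Up to homotopy, $V$ is obtained from $W_0$ by attaching $3$-cells along the $S_i$, which form a basis of $H_2(W_0,Y)$. So $H_*(V,Y)$ is $H_4(M)$, concentrated in degree $4$. Dually, $V$ is obtained from $W$ by attaching $4$-cells, so $H_*(V,W)$ is $\Z^r$, concentrated in degree $4$. The map $H_4(V,Y) \to H_4(V,W)$ sends $z \in H_4(M)$ to the intersection numbers $z \cdot S_i = z \cdot m_i$. This is an isomorphism by Poincar\'e duality in $M$. The claim follows from the exact sequence of the triple.

Write $D^2 = I \times I$. By the claim, $W$ is an $h$-cobordism from $Y \times I \times 0$ to $Y \times I \times 1$, and it is a product along $\partial(Y \times I) \times I$. The topological $h$-cobordism theorem in dimension $6$ \cite{ks} gives a homeomorphism $h : Y \times I \times I \to W$ which is the identity on all of the boundary except $Y \times I \times 1$. On that face it restricts to a homeomorphism $\Phi$ of $Y \times I$ fixing $\partial(Y \times I)$.

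By Theorem \ref{thm:pq} there is an isotopy $\Phi_s$ from $\Phi_0 = id$ to $\Phi_1 = \Phi$, relative to $(Y \times 0) \cup (\partial Y \times I)$. The restrictions $f_s = \Phi_s|_{Y \times 1}$ form a loop in $\Homeo_\partial(Y)$. Put $G_s(y,u) = (f_{su}(y),u)$. Then $G_1G_s^{-1}\Phi_s$ is an isotopy from $G_1$ to $\Phi$ relative to the whole of $\partial(Y \times I)$. After changing $h$ on a collar we may therefore assume that $\Phi = G_1$.

Now $h$ is given on $Y \times \partial D^2$ by a loop in $\Homeo_\partial(Y)$, and it is the identity on $\partial Y \times D^2$. Hence for any $Y \subset X$ the manifold
\[
E = \big( (X \times S^2) \setminus int(Y \times D^2) \big) \cup W
\]
is identified with $E_\gamma$, for a loop $\gamma \in \pi_1(\Homeo_\partial(Y))$ which does not depend on $X$. The identification is the identity outside $W$.

It remains to compute the characteristic numbers. The manifold $E$ is obtained from $(X \times S^2) \# M$ by surgery on the $S_i$. Given $x \in H^2(X)$, with either choice of coefficients, consider
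\[
(x \times 1, x|_Y) \in H^2(X \times S^2) \oplus H^2(M).
\]
This class vanishes on each $S_i$, so it extends over the trace of the surgeries. Let $\hat{x}$ be the restriction of the extension to $E$. It agrees with $x \times 1$ outside $W$, so it extends $x$ and vanishes on the stated sections. By bordism invariance, the three numbers may be computed on $(X \times S^2) \sqcup M$. The first component contributes zero, since there all the classes are pulled back from $X$. The second contributes $\mu$, $p$ and $\tau$.
\end{proof}

\begin{theorem}\label{thm:anypi}
Let $X$ be a closed, connected, oriented $4$-manifold. Suppose that $X$ contains a compact, simply-connected, codimension zero topological submanifold $Y$ such that $H_2(Y;\Z_2) \to H_2(X;\Z_2)$ is non-zero. Then there is a continuous family over $S^2$ with fibre $X$ which is not formally smoothable, and hence not smoothable.
\end{theorem}

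\begin{proof}
Removing an open ball if necessary, assume that $\partial Y \neq \emptyset$. View $a \in H_2(Y;\Z)$ as a linear form on $H^2(Y;\Z)$, and set
\[
\mu = 0, \quad p = 24a, \quad \tau = a \bmod 2.
\]
Then (\ref{equ:admissible}) holds. Proposition \ref{prop:real} gives a loop $\gamma_a$ with
\begin{equation}\label{equ:ksa}
\langle \ks\,\hat{x} \rangle = x(a) \quad \text{for all } x \in H^2(X;\Z_2).
\end{equation}
If $a$ has non-zero image in $H_2(X;\Z_2)$, then $\ks(T) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\gamma \in \pi_1(\Homeo(X))$ and $x \in H^2(X;\Z_2)$, put $\kappa(\gamma)(x) = \langle \ks\,\tilde{x} \rangle$, where $\tilde{x}$ is any extension of $x$ to $E_\gamma$. By (\ref{equ:t}) and $\ks(X)=0$, the choice of extension does not matter. By additivity we obtain a homomorphism
\[
\kappa : \pi_1(\Homeo(X)) \to H_2(X;\Z_2),
\]
which vanishes whenever $E_\gamma$ is smoothable. Taking $Y$ to be the complement of an open ball, (\ref{equ:ksa}) shows that $\kappa$ is surjective.
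\end{proof}

\begin{remark}\label{rem:sharp}
The homotopy quotient $\Homeo(S^4)/SO(5)$ is equivalent to $F$, which is $2$-connected. So (\ref{equ:pi1}) is surjective for $X=S^4$. Next let $X$ be $X_n$, or $X' \# (S^2 \times S^2)$ with $X'$ simply-connected and indefinite. Then every isometry of $H^2(X;\Z)$ is induced by a diffeomorphism (by \cite{wall4} in the second case). By \cite{per,qui}, every continuous family over a base of dimension $1$ with fibre $X$ is then smoothable.
\end{remark}

\section{Formally smooth families}\label{sec:formal}

In this section $Y$ and $Y_0$ are compact, oriented, simply-connected, \emph{smooth} $4$-manifolds with connected, non-empty boundary. For $\gamma \in \pi_1(\Homeo_\partial(Y))$, let $E^Y_\gamma \to S^2$ be the associated bundle with fibre $Y$. Let $A = Y \cup (S^2 \times \partial Y)$ be the union of one fibre with the boundary. For any coefficients,
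\begin{equation}\label{equ:rel}
H^k(E^Y_\gamma,A) \cong H^{k-2}(Y,\partial Y) \cong H_{6-k}(Y),
\end{equation}
which vanishes unless $k=4$ or $6$. The smooth structure of $Y$ gives a lift of $T|_A$ to $BSO(4)$. We call $\gamma$ \emph{formally smooth} if this lift extends over $E^Y_\gamma$.

One obstruction to this lies in $\pi_5(F)$. We will cancel it without computing it.

\begin{lemma}\label{lem:cancel}
Let $\gamma \in \pi_1(\Homeo_\partial(Y_0))$ be given by Proposition \ref{prop:real} for a system with $\tau=0$. Let $\iota,\iota' : Y_0 \to int(Y)$ be orientation preserving smooth embeddings. Then $\iota_*\gamma - \iota'_*\gamma$ is formally smooth.
\end{lemma}

\begin{proof}
We first check that the relative Kirby-Siebenmann class in $H^4(E^{Y_0}_\gamma,A;\Z_2)$ vanishes. Let $X$ be the double of $Y_0$, which is smooth and simply-connected. The class $\ks(E_\gamma)$ pairs trivially with $t$ and with every $\hat{x}$, so it is zero. It is also the image of the relative class under the map which is Poincar\'e dual to
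\[
H_2(Y_0;\Z_2) \to H_2(X;\Z_2) \to H_2(E_\gamma;\Z_2).
\]
The first arrow is injective because $Y_0$ is a retract of $X$, and the second because the spectral sequence degenerates. So the relative class is zero.

Let $\mathcal{K}$ be the homotopy fibre of $\ks : BSTop(4) \to K(\Z_2,4)$. By Theorem \ref{thm:fq}, the fibre of $BSO(4) \to \mathcal{K}$ is $4$-connected, with fifth homotopy group $\pi_5(F)$. Let $\beta \in \pi_1(\Homeo_\partial(Y))$ be any loop whose relative Kirby-Siebenmann class vanishes. Then $T$ lifts to $\mathcal{K}$ relative to $A$. The lift is unique up to homotopy, since $H^3(E^Y_\beta,A;\Z_2)=0$. So there is a well-defined obstruction
\[
o(\beta) \in H^6(E^Y_\beta,A;\pi_5(F)) = \pi_5(F)
\]
to lifting further to $BSO(4)$. There are no higher obstructions, so $\beta$ is formally smooth if $o(\beta)=0$.

Naturality of obstruction classes, applied to the family over $S^2 \vee S^2$, shows that such loops form a subgroup on which $o$ is additive. The bundle $E^Y_{\iota_*\gamma}$ is the union of $E^{Y_0}_\gamma$ and a smooth product bundle, so we may use the standard lift on the second piece. By excision, $\iota_*\gamma$ lies in the subgroup, and since $\iota$ preserves orientation, $o(\iota_*\gamma) = o(\gamma)$. The same holds for $\iota'$. Hence $o(\iota_*\gamma-\iota'_*\gamma)=0$.
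\end{proof}

If $Y \subset X$ with $X$ closed and simply-connected, then for any loop supported in $Y$ a class $c \in H^2(X;\Z)$ has a unique extension $\hat{c}$ which vanishes on a chosen constant section outside $Y$. These extensions are compatible with fibre sums.

\begin{lemma}\label{lem:spheres}
Let $\Sigma,\Sigma' \subset int(Y)$ be smoothly embedded oriented spheres with the same even self-intersection. Then there is a formally smooth $\gamma \in \pi_1(\Homeo_\partial(Y))$ such that, for each closed simply-connected $X \supset Y$ and each $c \in H^2(X;\Z)$,
\[
\langle \hat{c}^3 - p_1\hat{c}, [E_\gamma] \rangle = -24\big(c(\Sigma) - c(\Sigma')\big).
\]
\end{lemma}

\begin{proof}
Let $Y_0$ be the disc bundle over $S^2$ whose Euler number is the given self-intersection, and let $a \in H_2(Y_0;\Z)$ be the class of the zero section. As $w_2(Y_0)=0$, the choice $\mu=0$, $p=24a$, $\tau=0$ satisfies (\ref{equ:admissible}). Apply Lemma \ref{lem:cancel} to the resulting loop, taking $\iota,\iota'$ to be tubular neighbourhoods of $\Sigma,\Sigma'$. The formula follows from Proposition \ref{prop:real} and additivity.
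\end{proof}

\section{Definite $4$-manifolds}\label{sec:definite}

Let $E \to S^2$ be a continuous family with fibre $X_n$, and choose extensions $x_i \in H^2(E;\Z)$ of the $e_i$. Define
\[
\delta_i = \Big\langle p_1x_i - x_i^3 - 3\sum_{j \neq i} x_ix_j^2 \Big\rangle, \qquad \mu_{ijk} = \langle x_ix_jx_k \rangle \quad (i<j<k).
\]
By (\ref{equ:t}), replacing $x_i$ by $x_i+t$ changes $\delta_i$ by $-3n+3+3(n-1)=0$, and it does not change any of the other numbers. Together with $\kappa$, these numbers therefore define a homomorphism
\[
\Psi = (\delta_i,\mu_{ijk},\kappa) : \pi_1(\Homeo(X_n)) \to \Z^N \oplus H_2(X_n;\Z_2), \qquad N = n + \tbinom{n}{3}.
\]
If $c = \sum_i \epsilon_ix_i + mt$ with $\epsilon_i = \pm 1$ and $m \in \Z$, then expanding and using (\ref{equ:t}) gives
\begin{equation}\label{equ:expand}
\langle c^3 - p_1c \rangle = -\sum_i \epsilon_i\delta_i + 6\sum_{i<j<k} \epsilon_i\epsilon_j\epsilon_k\mu_{ijk}.
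\end{equation}
The monomials in the $\epsilon_i$ are linearly independent functions on $\{\pm 1\}^n$. So condition (ii) of Theorem \ref{thm:C} says exactly that $\Psi$ vanishes on $E$. We will also use the relation
\begin{equation}\label{equ:wu}
\langle w_2(E)x^2 \rangle = \langle Sq^2(x^2) \rangle = 0 \in \Z_2 \quad \text{for } x \in H^2(E;\Z).
\end{equation}

Next we define the blow-up families. Fix $j$ and write $X_n = X' \# \CPb$, where the last summand carries $e_j$ (so $X'=S^4$ if $n=1$). Choose integers $a_i$ for $i \neq j$, and an integer $k \equiv \sum_{i \neq j} a_i \pmod 2$. Let $g : S^2 \to X'$ be a smooth map with $\langle g^*e_i \rangle = a_i$. The graph of $g$ in $X' \times S^2$ has normal bundle $g^*TX'$, whose second Stiefel-Whitney number is $\sum_{i \neq j} a_i$. Oriented $4$-plane bundles over $S^2$ are classified by $w_2$, so this bundle has a complex structure of degree $k$. Blowing up fibrewise along the graph gives a smooth family with fibre $X_n$.

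In this family let $x_j$ be dual to the exceptional divisor, and let the other $x_i$ be pulled back from $X'$. The usual formulas for the blow-up of a curve give
\begin{equation}\label{equ:blowup}
\langle x_j^3 \rangle = -k, \qquad \langle x_ix_j^2 \rangle = -a_i \quad (i \neq j),
\end{equation}
and all other cubic monomials in $x_1,\dots,x_n$ vanish. We have $w_2 = \sum_i x_i + \varepsilon t$ for some $\varepsilon \in \Z_2$. Applying (\ref{equ:wu}) to $x_j$ shows that $\varepsilon = 0$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
Clearly (iii) implies (i). Condition (ii) is preserved by equivalence, so to deduce it from (i) we may assume that $E$ is a smooth family, whose fibre has the intersection form of $X_n$. Then $\ks(E)=0$. Let $c$ be as in (ii). Since (\ref{equ:expand}) does not depend on $m$, we may assume that $c$ reduces to $w_2(T)$. A spin$^c$-structure with first Chern class $c$ has $d=0$, and $e(H^+(X))=1$. So Theorem \ref{thm:bar} gives $c_1(D)=0$, and (ii) follows from (\ref{equ:index}).

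Now assume (ii). After adding $t$ to $x_1$ if necessary, we have $w_2(E) = \sum_i x_i$. For each $j$, (\ref{equ:wu}) gives
\[
\langle x_j^3 \rangle \equiv \sum_{i \neq j} \langle x_ix_j^2 \rangle \pmod 2.
\]
So there is a blow-up family $E_j$ with $k = -\langle x_j^3 \rangle$ and $a_i = -\langle x_ix_j^2 \rangle$. Let $E'$ be the fibre sum of $E_1,\dots,E_n$, with its induced classes $x_i'$. Then $w_2(E') = \sum_i x_i'$. By (\ref{equ:blowup}), the numbers $\langle x_ix_j^2 \rangle$ are the same for $E$ and $E'$, for all $i$ and $j$. The family $E'$ is smooth, so it also satisfies (ii). Thus on both families the $\mu_{ijk}$ and $\ks$ vanish, and the equations $\delta_i=0$ show that the numbers $\langle p_1x_i \rangle$ agree. Together with (\ref{equ:t}), this shows that $x_i' \mapsto x_i$, $t \mapsto t$ is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By the theorems of Donaldson \cite{don} and Freedman \cite{fre}, we may identify $X$ with $X_n$ by a homeomorphism, after reversing orientation if necessary. By Theorem \ref{thm:C}, $\Psi$ vanishes on every loop which defines a smoothable family. For the first claim it is therefore enough to compute the image of $\Psi$.

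Apply Proposition \ref{prop:real} to the complement $Y$ of an open ball in $X_n$. Take $\tau=0$, take $p(e_i)$ and $\mu(e_i,e_j,e_k)$ for $i<j<k$ to be arbitrary multiples of $48$, and take $\mu(e_i,e_j,e_j)=0$ for all $i,j$. This shows that the image contains $(48\Z)^N \oplus 0$, so it has rank $N$.

The torsion subgroup of the image consists of its elements of the form $(0,0,\kappa)$. For such an element, (\ref{equ:expand}) and the relation (\ref{equ:admissible}) for $E_\gamma$ give $\kappa(e_1+\cdots+e_n)=0$. Conversely, any $\kappa$ with this property is realised by taking $\mu=0$, $p=0$, $\tau=\kappa$ in Proposition \ref{prop:real}. Hence the image is isomorphic to $\Z^N \oplus \Z_2^{n-1}$.

Finally, complex conjugation on each summand gives, after an isotopy, a diffeomorphism $\varphi$ of $X_n$ which acts as $-1$ on $H^2$ and is the identity near the ball. Let $Y_0$ be $Y$ with a thin collar removed, let $\iota$ be the inclusion and let $\iota' = \varphi\iota$. If $\gamma$ is one of the above loops with $\tau=0$, constructed on $Y_0$, then $\iota_*\gamma-\iota'_*\gamma$ is formally smooth by Lemma \ref{lem:cancel}. The numbers $\delta_i$ and $\mu_{ijk}$ have odd degree in the $x_i$, so $\Psi(\iota_*\gamma-\iota'_*\gamma) = 2\Psi(\iota_*\gamma)$. Hence there are $N$ formally smooth loops whose images under $\Psi$ form a basis of $(96\Z)^N$. They generate the required subgroup.
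\end{proof}

\section{Indefinite $4$-manifolds}\label{sec:indefinite}

Following \cite{nak,kkn,bar}, we will combine families with disjoint supports. One of them makes the Euler class of $H^+(X)$ non-zero, and the others make a Segre class non-zero.

Let $P_m$ be the linear plumbing of $m$ disc bundles over $S^2$, each of Euler number $+2$. Its intersection form is positive definite. Copies of $P_1$ will be enough when $\sigma(X) \neq 0$, but in signature zero we also use $P_3$. The manifold $B_3$ below is a standard cycle in the mod $2$ homology of the braid group (compare \cite{fuks}).

\begin{lemma}\label{lem:braid}
For $m=1,3$ there is a closed $m$-manifold $B_m$ and a smooth bundle over $B_m$ with fibre $P_m$, trivialised near the boundary of the fibres, such that the flat bundle $H_2(P_m;\R)$ has $w_m \neq 0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a small ball about $z^{m+1}$ in the space of monic polynomials of degree $m+1$ whose roots sum to zero. For $q \in \Delta$, let $N_q$ be the intersection of $\{xy = q(z)\}$ with the unit ball of $\mathbb{C}^3$. Collar neighbourhoods of the boundaries $\partial N_q$ form a smooth bundle over the contractible space $\Delta$, and we trivialise it. When $q$ has distinct roots, $N_q$ is the $A_m$ Milnor fibre, which is $P_m$ with its orientation reversed.

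An arc from a root $\alpha$ to a root $\beta$ determines a vanishing sphere in $N_q$. Sending this sphere to $[\beta]-[\alpha]$ identifies $H_2(N_q;\R)$, compatibly with monodromy, with the space $\mathcal{R}_q$ of real functions on the set of roots which sum to zero.

Fix a small $\rho>0$. For $m=1$, take $B_1=S^1$ and $q = z^2-\rho u$ with $u \in S^1$. Then $\mathcal{R}$ is the M\"obius bundle. For $m=3$ and $(\zeta,\omega_1,\omega_2) \in (S^1)^3$, let $q$ have the four distinct roots
\[
\rho(\zeta \pm \omega_1/2), \qquad \rho(-\zeta \pm \omega_2/2).
\]
The sign changes of $\omega_1$ and $\omega_2$, together with $(\zeta,\omega_1,\omega_2) \mapsto (-\zeta,\omega_2,\omega_1)$, generate a group of order $8$. It acts freely and preserves $q$. Let $B_3$ be the quotient. The function which assigns to each root its real part is a section of $\mathcal{R}$ over $B_3$. It vanishes precisely when $Re\,\zeta = Re\,\omega_1 = Re\,\omega_2 = 0$, and these zeros are transverse. There are eight of them in $(S^1)^3$, and hence one in $B_3$. So $w_3(\mathcal{R}) \neq 0$.
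\end{proof}

\begin{proposition}\label{prop:criterion}
Let $X$ be a closed, simply-connected, smooth $4$-manifold, let $c \in H^2(X;\Z)$ be characteristic and let $r \in \{1,2\}$. Let $P,Y_1,\dots,Y_r$ be pairwise disjoint compact smooth submanifolds of codimension zero. Suppose that:
\begin{itemize}
\item[(a)] $P$ is a disjoint union of copies of $P_1$ and $P_3$, with $b_2(P) = b_+(X)$ and $c|_P=0$;
\item[(b)] $c^2-\sigma(X) = 8(1-r)$;
\item[(c)] each $Y_i$ is simply-connected with connected boundary, and contains in its interior smoothly embedded spheres $\Sigma_i,\Sigma_i'$ of the same even self-intersection with $c(\Sigma_i)-c(\Sigma_i') \equiv 2 \pmod 4$.
\end{itemize}
Then $X$ is the fibre of a formally smoothable, non-smoothable family over a closed manifold of dimension $b_+(X)+2r$.
\end{proposition}

\begin{proof}
Let $B_P$ be the product of the manifolds $B_m$, one for each component of $P$, and put $B = B_P \times (S^2)^r$. Let $\gamma_i \in \pi_1(\Homeo_\partial(Y_i))$ be given by Lemma \ref{lem:spheres}, and let $Z$ be the closure of $X \setminus (P \cup \bigcup_i Y_i)$. Form $E \to B$ by gluing to $B \times Z$ the bundles of Lemma \ref{lem:braid} and the bundles $E^{Y_i}_{\gamma_i}$, each pulled back from its own factor of $B$. On every piece $T$ has a lift to $BSO(4)$ which is standard on the boundary. So $E$ is formally smoothable.

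We next extend $c$ over $E$. Represent $c$ by a map $g : X \to \CP^\infty$ which is constant on $P$. Use $g$ on $B \times Z$ and the constant map on the pieces with fibre in $P$. On $E^{Y_i}_{\gamma_i}$, the map given by $g$ on $A$ extends because $H^3(E^{Y_i}_{\gamma_i},A;\Z)=0$ by (\ref{equ:rel}), and we pull back such an extension. This defines $\hat{c} \in H^2(E;\Z)$.

The classes $\hat{c} \bmod 2$ and $w_2(T)$ agree on a fibre, and both vanish on a constant section through $Z$. Since $H^1(X;\Z_2)=0$, a class in $H^2(E;\Z_2)$ is determined by these two restrictions. So $\hat{c}$ is a lift of $w_2(T)$.

Suppose that $E$ is smoothable, and give $T$ a spin$^c$-structure with first Chern class $\hat{c}$. By (b), the index $D$ has rank $d=1-r$. By (a), the homology of $P$ spans a maximal positive definite subbundle of $H_2(X;\R) \cong H^2(X;\R)$. So $H^+(X)$ is pulled back from $B_P$, and by Lemma \ref{lem:braid} its top Stiefel-Whitney class is non-zero on $[B_P]$. Since $r>-d$, Theorem \ref{thm:bar} implies that
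\begin{equation}\label{equ:even}
\langle s_r(D), [pt \times (S^2)^r] \rangle \equiv 0 \pmod 2.
\end{equation}

Let $m_i$ be the value of $c_1(D)$ on the $i$-th sphere. By (\ref{equ:index}) and Lemma \ref{lem:spheres},
\[
m_i = -\tfrac{1}{2}\big(c(\Sigma_i)-c(\Sigma_i')\big),
\]
which is odd. If $r=1$, then $s_1(D) = -c_1(D)$ and this contradicts (\ref{equ:even}).

Suppose that $r=2$. We claim that $ch_2(D)$ vanishes on $pt \times S^2 \times S^2$. Let $E_{11}$ be the restriction of $E$ to this submanifold. Let $E_{01}$, $E_{10}$, $E_{00}$ be the families in which $\gamma_1$, $\gamma_2$, or both are replaced by constant loops, and $\hat{c}$ is given by $g$ on the replaced pieces. On each $E_{ij}$ the pair $(T,\hat{c})$ defines a map to $BSTop \times \CP^\infty$. Let $z_{ij}$ be the image of the fundamental class.

The four manifolds are formed by gluing one of two versions of the piece with fibre $Y_1$ to one of two versions of its complement. All the maps agree on the common boundary $S^2 \times S^2 \times \partial Y_1$. Adding fundamental chains gives
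\[
z_{11}+z_{00} = z_{10}+z_{01}.
\]
The maps on $E_{00}$, $E_{10}$ and $E_{01}$ factor through $6$-manifolds, so $z_{00}=z_{10}=z_{01}=0$. Hence $z_{11}=0$ and $\langle e^{\hat{c}/2}\hat{A}(T),[E_{11}] \rangle = 0$, which proves the claim.

On $S^2 \times S^2$ we therefore have $\langle c_1(D)^2 \rangle = 2m_1m_2$ and $\langle c_2(D) \rangle = m_1m_2$. So
\[
\langle s_2(D) \rangle = \langle c_1(D)^2-c_2(D) \rangle = m_1m_2
\]
is odd, which again contradicts (\ref{equ:even}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The definite case follows from Theorem \ref{thm:D}, so let $X$ be indefinite. Choose the orientation so that $\sigma(X) \le 0$, and put $a=b_+(X)$. The conclusion depends only on the homeomorphism type of $X$. By Freedman's theorem \cite{fre} and the classification of indefinite forms, we may replace $X$ by any simply-connected smooth manifold of the same rank, signature and parity.

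In $S^2 \times S^2$, the diagonal and the graph of the antipodal map are disjoint spheres of self-intersection $+2$ and $-2$. We call the second the antidiagonal. In Cases 2--5, $P$ includes a thin neighbourhood of the diagonal in each $S^2 \times S^2$ summand, and $c$ vanishes on these summands. Connected sums are taken away from all the spheres mentioned. We write $\ell_i$ for the line in the $i$-th $\CPb$ summand, with $e_i(\ell_j)$ equal to $1$ if $i=j$ and $0$ otherwise.

\emph{Case 1: $X$ is spin and $\sigma(X) \neq 0$.} By Rochlin's theorem $|\sigma(X)| \ge 16$, so \cite[Theorem 1.8]{bar} gives a non-smoothable family over $T^{a-2}$. It is the union of a smooth family and a product family. The fibre of the latter is the complement of a ball in a sum of an even number of $-E_8$ manifolds. That sum has $\ks=0$. By Theorem \ref{thm:fq}, the lift to $BSO(4)$ on the boundary extends over the product family. So the family is formally smoothable.

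\emph{Case 2: $X$ is non-spin and $\sigma(X) = -b \le -2$.} Take $X = \#a(S^2 \times S^2) \# b\CPb$, $c = e_1+\cdots+e_b$ and $r=1$. Let $Y_1$ be a punctured copy of $\CPb \# \CPb$. Tubing the two lines gives spheres in the classes $\ell_1+\ell_2$ and $\ell_1-\ell_2$. Both have self-intersection $-2$, and $c$ takes the values $2$ and $0$ on them. So Proposition \ref{prop:criterion} applies.

\emph{Case 3: $\sigma(X)=-1$ and $a \ge 2$.} Take $X = \#a(S^2 \times S^2) \# \CPb$, $c=e_1$ and $r=1$. Let $\Sigma_1$ be a smooth conic in $\CPb$, and obtain $\Sigma_1'$ by tubing together two antidiagonals. These spheres are disjoint, both have self-intersection $-4$, and $c$ takes the values $2$ and $0$ on them. Join them by an arc missing $P$, and let $Y_1$ be a regular neighbourhood of the union. Proposition \ref{prop:criterion} applies.

\emph{Case 4: $X$ is spin, $\sigma(X)=0$ and $a \ge 5$.} The double $X_0 = P_3 \cup (-P_3)$ is simply-connected and spin, with $b_2=6$ and signature zero. Take $X = X_0 \# (a-3)(S^2 \times S^2)$ and $r=2$. Include in $P$ a slightly smaller copy of the positive plumbing, so that $b_2(P)=a$.

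Let $\nu_1,\nu_2,\nu_3$ be the chain of $(-2)$-spheres in $-P_3$, and let $c$ be twice the Poincar\'e dual of $\nu_2$. Then $c$ is characteristic, $c|_P=0$, $c^2=-8$, and $c$ takes the value $\pm 2$ on each of $\nu_1$ and $\nu_3$. Put $\Sigma_1=\nu_1$ and $\Sigma_2=\nu_3$, and let $\Sigma_1',\Sigma_2'$ be the antidiagonals in two of the $a-3$ summands. These four spheres are disjoint and have self-intersection $-2$. Join $\Sigma_i$ to $\Sigma_i'$ by disjoint arcs missing $P$, and let $Y_1,Y_2$ be regular neighbourhoods of the two unions. Proposition \ref{prop:criterion} applies.

\emph{Case 5: $X$ is non-spin, $\sigma(X)=0$ and $a \ge 5$.} In $\CP^1 \times \CP^1$ choose a section $C$ of self-intersection zero and two fibres $F_1,F_2$. Blow up the two points $C \cap F_i$, with exceptional curves $L_i$. Then blow up the two points where $L_i$ meets the proper transform of $F_i$. In the resulting rational surface $S$, the proper transforms of $L_1,C,L_2$ form a chain of $(-2)$-curves. Those of $F_1,F_2$ are two further $(-2)$-curves, disjoint from the chain and from each other. We have $b_+(S)=1$, $b_-(S)=5$ and $K_S^2=4$. By adjunction, $K_S$ vanishes on all five curves.

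Thus $-S$ contains $P_3 \sqcup P_1 \sqcup P_1$, which we include in $P$. Take
\[
X = (-S) \# (a-5)(S^2 \times S^2) \# 4\CPb, \qquad c = K_S+e_1+e_2+e_3+e_4, \qquad r=2.
\]
Then $\sigma(X)=0$, $b_2(P)=b_+(X)=a$, $c|_P=0$ and $c^2=-8$. Divide the four $\CPb$ summands into two pairs, and choose $Y_1,Y_2$ and their spheres as in Case 2. Proposition \ref{prop:criterion} applies.

These cases cover every indefinite $X$ allowed by the hypotheses. The base has dimension $a-2$ in Case 1, $a+2$ in Cases 2 and 3, and $a+4$ in Cases 4 and 5.
\end{proof}

\end{document}
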